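\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb F}
\newcommand{\tO}{\widetilde O}
\newcommand{\tG}{\widetilde G}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Word maps with prescribed image]{Word maps with prescribed image in finite simple groups: the optimal length exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky proved that every automorphism-invariant subset of a finite simple group $G$ containing the identity is the image of a two-variable word. We show that the word can be chosen of length $k(G)^{1+o(1)}$, where $k(G)$ is the number of conjugacy classes. This holds uniformly over all nonabelian finite simple groups. The exponent is optimal for almost every such subset, even if any number of variables is allowed.
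\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a nonabelian finite simple group and $k=k(G)$ is its number of conjugacy classes. Call a subset of a group \emph{admissible} if it contains $1$ and is invariant under all automorphisms. The image $w(G)$ of a word map is admissible. Lubotzky \cite{Lub} proved that, conversely, every admissible subset of $G$ is $w(G)$ for some $w\in F_2$. He noted the bound $|G|^{|G|^2}$ on the length $|w|$ and proposed the study of quantitative versions of his theorem.

\subsection*{Previous results}
Kassabov and Nikolov \cite{KN} had realized particular subsets, such as the identity together with the $3$-cycles in $A_n$. Levy \cite{Levy} extended Lubotzky's theorem to universal covers of sufficiently large simple groups, and obtained analogues for certain almost simple groups. Cocke and Ho \cite{CH} showed that $w$ can be chosen in the verbal subgroup of any word that is not a law of $G$. These extensions do not shorten the word.

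The strongest general length bound I know follows from the diameter theorem of Eberhard, Maini, Sabatini and Tracey \cite[Theorem 1.1]{EMST}, applied to the group of two-variable word maps on $G$. It gives $|w|\le |G|^{O(\theta)}$, where $\theta\ge1$ depends on the diameters of the simple sections of $G$. The parameter $\theta$ is bounded in bounded rank, and would be bounded in general under Babai's conjecture. Even then the result is a large fixed power of $|G|$. Much shorter words are known for the special problem of finding nontrivial laws \cite{KT,BT}.

\subsection*{New results}

\begin{theorem}\label{main}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] There is $C_\eps$ such that every admissible subset of every nonabelian finite simple group $G$ is the image of a word $w\in F_2$ with
\[ |w|\le C_\eps\,k(G)^{1+\eps}. \]
\item[(b)] The proportion of admissible subsets that are images of words of length at most $k(G)^{1-\eps}$, in any number of variables, tends to $0$ as $|G|\to\infty$.
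\end{enumerate}
\end{theorem}

Thus the length needed, in the worst case and also typically, is $\exp((\pi\sqrt{2/3}+o(1))\sqrt n)$ for $A_n$ and $q^{(1+o(1))r}$ for a group of Lie type of rank $r$ over $\F_q$. It is always at most $|G|^{1/3+o(1)}$, with equality for $\mathrm{PSL}_2(q)$, and it is $|G|^{o(1)}$ when the degree or rank tends to infinity. The proof gives three refinements.

\begin{theorem}\label{refined}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that an admissible subset of $A_n$ with $m$ nontrivial automorphism orbits is the image of some $w\in F_2$ with
\[ |w|\le mn^C+\exp\big(C(\log n)^5\log\log n\big). \]
\item[(b)] For $G$ of Lie type of rank $r$, one can take $|w|\le k(G)(\log|G|)^{C(r)}$ in Theorem \ref{main}(a).
\item[(c)] Let $|G|$ be sufficiently large in terms of $\eps$, let $\tG$ be $G$ or its universal cover, and let $v$ be a word that is not a law of $G$. Every admissible subset of $\tG$ is the image of a word $w$ in the verbal subgroup $\langle v(F_2)\rangle$ with $|w|\le k(G)^\eps(k(G)+|v|)$.
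\end{enumerate}
\end{theorem}

The proof has two parts. First we construct a \emph{gate}: a short word that is nontrivial on just one automorphism orbit of generating tuples. A gate lets us simulate constants. Then we encode both a generating tuple and a large parameter in a single pair of elements, and interpolate in the parameter at essentially linear cost.

The main difficulty is the gate for classical groups of large dimension $n$. The best known diameter bound there, $q^{O(n\log^2n)}$ \cite{HMPQ}, already exceeds the length we are allowed. Section \ref{classical} replaces it by an arithmetic construction. The proof uses the classification of finite simple groups, and no unproved conjecture.

\section{Conventions and tools}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a group of Lie type, $p$ is the characteristic, $r$ is the rank of the algebraic group, and $q$ is the absolute value of the eigenvalues of the Steinberg endomorphism on the character lattice. So for Suzuki and Ree groups the field has $q^2$ elements. We write $\diam H$ for the largest diameter of a connected Cayley graph of $H$. We use the following facts, and state others where they are needed.

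\begin{enumerate}
\item[(T1)] Every noncentral element of a finite quasisimple group belongs to a generating pair. This follows at once from the simple case \cite{GK}.
\item[(T2)] Let $X$ be quasisimple with centre $Z$, let $z\in X\setminus Z$, and let $\mathcal C$ be the class of $zZ$ in $X/Z$. Every element of $X$ is a product of $O(|Z|\log|X|/\log|\mathcal C|)$ conjugates of $z^{\pm1}$. For $Z=1$ this is \cite[Theorem 1.1]{LS01}. The general case follows because a symmetric generating set of density at least $1/|Z|$ gives diameter at most $3|Z|$.
\item[(T3)] We have $\diam A_n\le\exp(O((\log n)^4\log\log n))$ \cite{HS}, and $\diam G\le(\log|G|)^{O_r(1)}$ in rank $r$ \cite{BGT,PS}. A direct product of $t$ nonabelian simple groups of diameter at most $d$ has diameter $O(t^3d^2)$ \cite{BS}; see also \cite{Dona}. By Schreier's lemma, $\diam H=O(|H:N|(1+\diam N))$ for $N\trianglelefteq H$.
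\item[(T4)] In Lie type, $q^r/(r+1)\le k\le 27.2(r+1)q^r$. This follows from the bounds $q^r$ and $27.2q^r$ for the adjoint group \cite{FG}, in which $G$ has index at most $r+1$. By the Hardy--Ramanujan formula, $\log k(A_n)\sim\pi\sqrt{2n/3}$.
\end{enumerate}

Every sequence of simple groups with $|G|\to\infty$ has a subsequence in one of three regimes:
\begin{enumerate}
\item[(A)] $G=A_n$ and $n\to\infty$;
\item[(B)] $G$ has fixed Lie type and rank, and $q\to\infty$;
\item[(C)] $G$ is classical, its natural module has dimension $n\to\infty$, and $q$ is arbitrary.
\end{enumerate}
We work along such a sequence and assume that $G$ is sufficiently large. In (B), implied constants may depend on the rank. A quantity is \emph{small} if it is at most $(\log|G|)^{O(1)}$ in (A) and (B), and at most $k^{o(1)}$ in (C). We write $\tO(L)$ for a quantity bounded by $L$ times a small quantity. In every regime small quantities are at most $k^{o(1)}$, and $\log|G|$, $|\Out G|$ and the order of the Schur multiplier are small. In (C), $k=q^{(1+o(1))r}$, so $(nq)^{O(1)}$ is small.

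\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\kappa$ be the number of $\Aut G$-orbits on $G$, so that $\kappa\ge k/|\Out G|=k^{1-o(1)}$. There are $2^{\kappa-1}$ admissible sets. Up to renaming variables, there are at most $(2L+1)^L$ words of length at most $L$. For $L=\lfloor\kappa/(2\log_2\kappa)\rfloor$ this is at most $2^{\kappa/2}$.
\end{proof}

The next lemma is the usual commutator trick \cite{KT}, arranged to keep one value nontrivial.

\begin{lemma}\label{comm}
Let $\Gamma$ be a group with a word length, and let $\pi_0:\Gamma\to G$ be a homomorphism under which every element of $G$ has a preimage of length at most $\delta$. Let $v_1,\dots,v_M\notin\ker\pi_0$ have length at most $L$. Then some $u\notin\ker\pi_0$ of length at most $4M^2(L+2\delta)$ lies in the normal closure of each $v_i$.
\end{lemma}
\begin{proof}
A nontrivial conjugacy class of $G$ has trivial centralizer. So for $v,v'\notin\ker\pi_0$ there is $h$ of length at most $\delta$ with $[v,(v')^h]\notin\ker\pi_0$. Combine the $v_i$ in this way along a binary tree of depth $\lceil\log_2M\rceil$. At each level the maximum of $\text{length}+2\delta$ grows by a factor of at most $4$.
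\end{proof}

\section{Gates}\label{gates}

Let $s=(s_1,\dots,s_j)$ generate $G$ with Cayley diameter $\delta$. Put $F=F_j$, define $\pi_0:F\to G$ by $x_i\mapsto s_i$, and let $R=\ker\pi_0$. For $g\in G$ fix a word $\bar g$ of length at most $\delta$ with $\pi_0(\bar g)=g$. By Schreier's lemma, $R$ is generated by words of length at most $2\delta+1$.

Call a homomorphism $\pi:F\to G$ \emph{bad} if it is not of the form $\alpha\pi_0$ with $\alpha\in\Aut G$. The group $\pi(F)/\pi(R)$ is a quotient of $G$. If it is nontrivial, then $\pi(F)=G$ and $\pi(R)=1$. Hence
\begin{equation}\label{bad}
\pi(R)=\pi(F)\quad\text{for every bad }\pi.
\end{equation}
A \emph{gate} for $s$ is a word $u\in F$ with $\pi_0(u)\ne1$ and $\pi(u)=1$ for every bad $\pi$.

\begin{proposition}\label{gate}
If $j$ and $\delta$ are small, then $s$ has a gate of length $\tO(\beta)$, where
\[ \beta=\exp\big(O((\log n)^5\log\log n)\big)\ \text{ in {\rm(A)}},\qquad \beta=k\ \text{ in {\rm(B)} and {\rm(C)}}. \]
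\end{proposition}

We prove this for (A) and (B) in this section, and for (C) in the next.

\subsection{A sampling lemma}
As in \cite{KT,BT}, we use random words to treat many homomorphisms at once. In place of mixing we use the almost invariance of random walks, through a standard entropy argument.

Let $\pi:F\to H$ be an epimorphism. Call $E\subseteq H$ \emph{$D$-reachable} if there is a set of at most $D$ words $\rho\in R$, each of length at most $D$, such that every $h\in H$ satisfies $\pi(\rho)h\in E$ for one of them.

Suppose that $\pi(R)=H$ and that $E$ has density $\eta>0$. Then $E$ is $D$-reachable for
\begin{equation}\label{reach}
D=\max\{(2\delta+1)\diam H,\ 1+\eta^{-1}\log|H|\}.
\end{equation}
Indeed, $1+\lfloor\eta^{-1}\log|H|\rfloor$ random left translates of $E$ cover $H$ with positive probability, and the translating elements can be written in the images of the Schreier generators of $R$.

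\begin{lemma}\label{sample}
Let $\mathcal P$ be a family of at most $(2|G|)^{j+1}$ epimorphisms $\pi:F\to H_\pi$ with $|H_\pi|\le2|G|$, each with a $D$-reachable set $E_\pi$. Let $g\in G$. There is a list of words $v$, all with $\pi_0(v)=g$, such that every $\pi\in\mathcal P$ maps some member into $E_\pi$. The size of the list and the lengths of its members are $(Dj\delta\log|G|)^{O(1)}$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Put $\Sigma=\{1,x_1^{\pm1},\dots,x_j^{\pm1}\}$ and $L=\lceil8|\Sigma|D^4\log(2|G|^2)\rceil$. Choose $i$ uniformly in $\{0,\dots,L-1\}$, and let $W$ be a product of $i$ independent uniform elements of $\Sigma$.

Fix $\pi$, and let $\mu_i$ be the law of the $i$-step walk in $\Gamma=(\pi_0,\pi)(F)$. With $\mathrm H$ denoting entropy and $\mathrm{KL}$ relative entropy,
\[ \mathrm H(\mu_{i+1})-\mathrm H(\mu_i)=\frac1{|\Sigma|}\sum_{x\in\Sigma}\mathrm{KL}(x\mu_i\,\|\,\mu_{i+1}). \]
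The left sides sum to at most $\log|\Gamma|$. By Pinsker's inequality and Cauchy--Schwarz, for each $x\in\Sigma$ the average over $i<L$ of $\|x\mu_i-\mu_{i+1}\|_{\rm TV}$ is at most $(|\Sigma|\log|\Gamma|/(2L))^{1/2}$. Apply this to $x$ and to $1$. The law $\mu$ of the image of $W$ then satisfies $\|x\mu-\mu\|_{\rm TV}\le1/(2D^2)$. So $\|\rho\mu-\mu\|_{\rm TV}\le1/(2D)$ whenever $|\rho|\le D$.

Set $v(W)=W\,\overline{\pi_0(W)^{-1}g}$. Then $\pi_0(v(W))=g$, the element $\pi(v(W))$ depends only on the image of $W$ in $\Gamma$, and $v(\rho W)=\rho v(W)$ for $\rho\in R$. Summing over the words that witness reachability gives
\[ 1\le\sum_\rho\Pr[\pi(v(\rho W))\in E_\pi]\le D\Pr[\pi(v(W))\in E_\pi]+\tfrac12. \]
Thus the last probability is at least $1/(2D)$. The distribution of $v(W)$ does not depend on $\pi$. By the union bound, more than $2D\log|\mathcal P|$ independent samples form a suitable list with positive probability.
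\end{proof}

\subsection{Regime (A)}
Let $\mathcal P$ consist of the epimorphisms $\pi$ from $F$ onto primitive subgroups $H\le S_d$, $2\le d\le n$, with $\pi(R)=H$. Let $E_\pi$ be the set of elements of order at most $n$.

By \cite[Theorem 1.1]{Mar}, either $|H|\le\exp(O(\log^2n))$, or $A_a^t\le H\le S_a\wr S_t$ with $a\ge5$ and $a^t\le n$. In the second case $|H:A_a^t|\le2^tt!$, and the cycles of length $a$ or $a-1$, whichever is odd, have density at least $1/a$ in $A_a$. In both cases $E_\pi$ therefore has density at least $\exp(-O(\log^2n))$. By (T3) and \eqref{reach}, it is $D$-reachable with $D=\exp(O((\log n)^4\log\log n))$.

Apply Lemma \ref{sample} with $g\in A_n$ of order greater than $n$. Then apply Lemma \ref{comm} to the words $v^i$, with $v$ in the list and $1\le i\le n$. We obtain $u$ of length $\exp(O((\log n)^4\log\log n))$ with $\pi_0(u)\ne1$ and $\pi(u)=1$ for all $\pi\in\mathcal P$.

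By (T2) there is an endomorphism $\psi$ of $F$ with $\pi_0\psi=\pi_0$ that sends each $x_i$ to a product of $O(\log|G|)$ words $(u^{\pm1})^{\bar h}$, $h\in G$. Let $\pi:F\to A_n$ be bad. Each nontrivial orbit of $\pi(F)$ has a system of at least two blocks, possibly singletons, that are permuted primitively. By \eqref{bad} this action belongs to $\mathcal P$, so $\pi\psi(F)$ fixes each block. Thus passing from $\pi$ to $\pi\psi$ cuts every nontrivial orbit into orbits of at most half its size, and $\pi\psi$ is again bad. It follows that $\pi\psi^{\lceil\log_2n\rceil}$ is trivial. If $s_i\ne1$, then $\psi^{\lceil\log_2n\rceil}(x_i)$ is a gate of the required length.

\subsection{Regime (B)}
Embed $G$ in $\GL_N(\overline{\F}_p)$ with $N$ bounded. Let $\pi$ be bad and $H=\pi(F)$. By Larsen and Pink \cite[Theorem 0.2]{LP}, $H$ has normal subgroups $H_2\le H_1$ such that $|H:H_1|$ is bounded, $H_1/H_2=S_1\times\dots\times S_t$ with the $S_i$ simple of Lie type in characteristic $p$ (possibly $t=0$), and the derived subgroup of $H_2$ is a $p$-group. In particular, $H_2$ is soluble of derived length at most $N$.

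The ranks of the $S_i$ are bounded, because $p$-subgroups of $H$ have class less than $N$. The number $t$ is also bounded. Indeed, each $|S_i|$ is divisible by two of $2,3,5$. So for one of these primes $\ell\ne p$, some $\ell$-subgroup of $H$ needs at least $t/3$ generators. Such a subgroup is monomial, so it is generated by at most $N+\log_2N!$ elements.

By (T3), $\diam(H/H_2)$ is small. The proportion of $p'$-elements in $S_i$ is bounded below in terms of its rank \cite{BPS}, so the set $E_\pi$ of $p'$-elements of $H/H_2$ has density bounded below. By \eqref{bad} and \eqref{reach}, it is $D$-reachable for a small $D$. Apply Lemma \ref{sample} to these maps $F\to H/H_2$, with $g$ of order $p$.

Each element of $E_\pi$ lifts to a semisimple element of $G$. Its order therefore divides the order $e$ of a maximal torus of the finite adjoint group. There are boundedly many such $e$, each prime to $p$ and at most $(q+1)^r=O(k)$. Lemma \ref{comm}, applied to all the words $v^e$, gives $u$ of length $\tO(k)$ with $\pi_0(u)\ne1$ and $\pi(u)\in H_2$ for every bad $\pi$. Now replace $u$ by $[u,u^{\bar h}]$, with $h$ chosen to keep the image under $\pi_0$ nontrivial. Doing this $N$ times produces a gate.

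\section{Gates for classical groups of large dimension}\label{classical}

Write $G=\hG/Z(\hG)$ with $\hG=\Omega(V)$, where $\Omega$ stands for $\SL$, $\mathrm{SU}$, $\mathrm{Sp}$ or the orthogonal $\Omega$. Here $V=\F_Q^n$, with $Q=q^2$ in the unitary case and $Q=q$ otherwise. In the odd-dimensional orthogonal case $q$ is odd. Put $\nu=1$ in the linear case and $\nu=2$ otherwise. In the linear case, a ``nondegenerate subspace'' $U$ means a subspace with a chosen complement $U^\perp$.

We use standard facts from \cite[Chapters 2 and 4]{KL}. In particular, if $U$ is nondegenerate and $\dim U\ge10$, then the pointwise stabilizer of $U^\perp$ in $\hG$ is $\Omega(U)$. This group is quasisimple and absolutely irreducible on $U$. The order of its centre is at most $\dim U$ and divides $q^2-1$.

Fix $\eps>0$. We construct a gate of length $k^{1+O(\eps)}$ with an absolute implied constant, which proves Proposition \ref{gate} in (C). In this section, ``bounded'' allows dependence on $\eps$. Passing to a subsequence, we may assume that $q$ is constant or that $q\to\infty$.

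\subsection{Forcing a short power to have bounded support}
Powering to obtain an element of small support is familiar from diameter problems; see for example \cite{HMPQ}. We need to deduce bounded support from a divisibility condition on the order alone, and with an exponent as low as $q^{\eps n}$.

Let $a_1<b_1<\dots<a_t<b_t$ be the first $2t$ odd primes, and put
\[ S=\prod_{i}(a_i+b_i),\qquad S'=\prod_i(a_i+b_i-1). \]
Since $\sum1/(a_i+b_i)$ diverges, we can fix $t$ with $S'\le\eps S$. Choose an odd integer $\mu$ such that
\[ n_1:=n-\nu\mu S\in[20,\,20+2\nu S). \]
Then $n_1$ is bounded, and $\mu>n_1$ for large $n$. Define
\[ \mathcal D=\{\mu c_1\cdots c_t:\ c_i\in\{a_i,b_i\}\},\qquad e=\operatorname{lcm}_{d\in\mathcal D}(Q^d-1). \]
The members of $\mathcal D$ are odd and have sum $\mu S$. We need two properties.

First, $e$ divides $\prod_c\Phi_c(Q^\mu)$, where $\Phi_c$ is the cyclotomic polynomial and $c$ runs over the integers dividing some $c_1\cdots c_t$. The degrees of these polynomials sum to $\prod_i(1+(a_i-1)+(b_i-1))=S'$. Since $Q^{\mu S}\le q^n$,
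\begin{equation}\label{esmall}
e\le(2Q^\mu)^{S'}\le2^{S'}q^{\eps n}.
\end{equation}

Second, if $d'$ is a positive common multiple of a nonempty subset $\mathcal E\subseteq\mathcal D$, then
\begin{equation}\label{merge}
\mathcal E=\{d'\}\qquad\text{or}\qquad d'\ge\mu+\sum_{d\in\mathcal E}d.
\end{equation}
This is clear if $|\mathcal E|=1$. Otherwise let $I\ne\emptyset$ be the set of indices for which both choices of $c_i$ occur in $\mathcal E$. Then
\[ \sum_{d\in\mathcal E}d\le\mu\prod_{i\in I}(a_i+b_i)\prod_{i\notin I}c_i<\mu\prod_{i\in I}a_ib_i\prod_{i\notin I}c_i\le d', \]
and all these numbers are multiples of $\mu$.

By Zsigmondy's theorem, for each $d\in\mathcal D$ there is a prime $\ell_d$ modulo which $q$ has order $d$. As $d$ is odd, $Q$ also has order $d$, and $-1$ is not a power of $q$ modulo $\ell_d$. Put $N=p\prod_d\ell_d$. Call an element of $\hG$ or $G$ \emph{special} if its order is divisible by $N$. Since $N$ is prime to $|Z(\hG)|$, an element of $\hG$ is special if and only if its image in $G$ is.

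There is an element $g_0\in G$ of order $N$. To see this, take a block diagonal element of $\GL_{\mu S}(Q)$ with one block of size $d$ and order $\ell_d$ for each $d\in\mathcal D$. Let it act on a subspace of codimension $n_1$; for $\nu=2$ this subspace is the sum of two dual totally singular subspaces. The element lies in $\hG$, as its order is prime to $2(q^2-1)$. Multiply it by an element of order $p$ in the group $\Omega$ of the complement.

Write $\chi_g$ for the characteristic polynomial of $g$.

\begin{lemma}\label{special}
Let $g\in\hG$ be special. Then:
\begin{enumerate}
\item[(i)] $\chi_g$ has a repeated irreducible factor of degree at most $n_1$;
\item[(ii)] $1\le\rk(g^e-1)\le n_1$;
\item[(iii)] $\chi_{zg}$ is squarefree for some $z\in\hG$ with $\rk(z-1)\le n_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The multiset of eigenvalues of $g$ is invariant under $\lambda\mapsto\lambda^Q$ and, if $\nu=2$, under $\lambda\mapsto\lambda^{-q}$. For each $d\in\mathcal D$ choose an eigenvalue $\lambda_d$ of order divisible by $\ell_d$, and let $O_d$ be its orbit under these maps. The degree of $\lambda_d$ over $\F_Q$ is a multiple of $d$. Also $|O_d|=\nu\deg\lambda_d$, because $-1$ is not a power of $q$ modulo $\ell_d$.

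Group the members of $\mathcal D$ according to their orbits. If two orbits coincided, or if $\deg\lambda_d\ne d$ for some $d$, then \eqref{merge} would give at least $\nu(\mu S+\mu)>n$ eigenvalues. So the $O_d$ are distinct and $\deg\lambda_d=d$.

Hence $\chi_g=f_1f_2$, where $f_2$ is squarefree with root set $\bigcup O_d$ and $\deg f_1=n_1$. The factors are coprime, since $d>n_1$ for all $d\in\mathcal D$. Thus $V=V_1\perp V_2$ with $V_i=\ker f_i(g)$. On $V_2$ the element $g$ is semisimple and $g^e=1$. As $p$ divides the order of $g$ but not $e$, both (i) and (ii) follow.

For (iii), it suffices to find $g'\in\hG$ that agrees with $g$ on $V_2$, preserves $V_1$, and has distinct eigenvalues on $V_1$. These eigenvalues have degree at most $n_1$, so they are not roots of $f_2$, and $z=g'g^{-1}$ will do.

If $\nu=1$, put $h=n_1$. If $\nu=2$, write $V_1$ as the orthogonal sum of a hyperbolic space of dimension $2h$ and an anisotropic space of dimension at most $2$. In both cases $h\ge9$. On the part of dimension $\nu h$, let $g'$ act through an element $\lambda\in\F_{Q^h}^\times\le\GL_h(Q)$. On an anisotropic line let it act trivially. On an anisotropic plane, which occurs only in the orthogonal case, let it be a rotation of order $q+1$. The eigenvalues on $V_1$ are distinct unless $\lambda$ has degree less than $h$ over $\F_Q$, or $\nu=2$ and $\lambda^{-q}$ is a Galois conjugate of $\lambda$. For $\lambda$ of degree $h$, the latter forces $Q^h$ to be a square and $\lambda^{Q^{h/2}+1}=1$. So at most $4Q^{h/2}$ values of $\lambda$ are excluded. Each fibre of the norm map to $\F_Q^\times$ has more than $Q^{h-1}\ge4Q^{h/2}$ elements, so we may prescribe the norm of $\lambda$ freely.

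It remains to arrange that $g'\in\hG$. In the linear and unitary cases the norm lets us make the determinant $1$. In the symplectic case there is nothing to check. In the orthogonal case, $V_2$ is the sum of two $g$-invariant totally singular subspaces, obtained by splitting each $O_d$ into its two Galois orbits. So $g'$ has determinant $1$ for odd $q$ and Dickson invariant $0$ for even $q$. For odd $q$, the norm of $\lambda$ lets us make the spinor norm trivial.
\end{proof}

\subsection{Escaping from the special elements}
The next proof uses a linear-algebra form of escape from subvarieties; compare \cite{EMO}.

\begin{lemma}\label{escape}
Let $\pi:F\to G$ be bad and surjective, and suppose that $\pi(\bar g_0)$ is special. Then the set of nonspecial elements of $G$ is $k^{3\eps}$-reachable.
\end{lemma}
\begin{proof}
Lift $\pi$ to $\hat\pi:F\to\hG$, which is surjective because $\hG$ is perfect. By Lemma \ref{special}(ii), $\pi(\bar g_0^{\,e})\ne1$. By \eqref{bad}, there is a Schreier generator $\rho_1$ of $R$ such that $\rho=[\rho_1,\bar g_0^{\,e}]\in R$ has $\pi(\rho)\ne1$. We have $|\rho|=O(e\delta)$. The element $\tau=\hat\pi(\rho)$ is noncentral, and $c:=\rk(\tau-1)\le2n_1$.

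\emph{Step 1: there is a bounded $J$ such that every $z\in\hG$ with $\rk(z-1)\le n_1$ is a product of at most $J$ conjugates of $\tau^{\pm1}$.}
There is a nondegenerate subspace $U$ of bounded dimension, greater than $2n_1$, with $z,\tau\in\Omega(U)$. For $\nu=2$, take any such $U$ containing the images of $z-1$ and $\tau-1$. For $\nu=1$, first choose $U^\perp$ of bounded codimension inside the common fixed space, meeting the sum of these images trivially, and then a complement $U$ containing them. The element $\tau$ is noncentral in $\Omega(U)$, and its class in the simple quotient has at least $q$ elements. Now (T2) gives a bound independent of $q$ and $n$.

\emph{Step 2: a polynomial test.}
We choose a polynomial $\Psi$ over $\F_Q$, in the coefficients of a monic polynomial $\chi$ of degree $n$, that is nonzero when $\chi$ is squarefree and zero when $\chi$ has a repeated irreducible factor of degree at most $n_1$. If $q\to\infty$, take the discriminant, so $\deg\Psi\le2n$. If $q$ is constant, take the indicator function of having no such repeated factor. It depends only on the residue of $\chi$ modulo a fixed polynomial, hence on boundedly many affine functions of the coefficients. So it is a polynomial of bounded degree.

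Write $\tau^{\pm1}=1+U_\pm Y_\pm$, with $U_\pm$ of size $n\times c$ and $Y_\pm$ of size $c\times n$. Let $\mathcal F$ be the space of functions of $h\in\hG$ given by polynomials of degree at most $\Delta=2c\deg\Psi$ in the $4cn$ entries of $hU_\pm$ and $Y_\pm h^{-1}$. It is invariant under left translation. Its dimension $D_0\le\binom{4cn+\Delta}{\Delta}$ is small: it is at most $2^{8cn}=q^{o(n)}$ if $q\to\infty$, and polynomial in $n$ if $q$ is constant.

For any $n\times n$ matrices $M_1,M_2$, the functions
\begin{equation}\label{functions}
h\longmapsto\Psi(\chi_{M_1h\tau^{\pm1}h^{-1}M_2})
\end{equation}
lie in $\mathcal F$. Indeed, this characteristic polynomial, in the variable $X$, is
\[ \det\begin{pmatrix}XI_n-M_1M_2&M_1hU_\pm\\ Y_\pm h^{-1}M_2&I_c\end{pmatrix}, \]
which has degree at most $2c$ in the indicated entries.

Consider the span in $\mathcal F^*$ of the evaluations at the elements $\hat\pi(w)$ with $|w|\le i$. It grows strictly with $i$ until it is $\hG$-invariant, and then it is all of $\mathcal F^*$. So there is a set $\mathcal H$ of at most $D_0$ words of length at most $D_0$ such that no nonzero member of $\mathcal F$ vanishes on all of $\hat\pi(\mathcal H)$.

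\emph{Step 3: the reaching words.}
Let $g\in\hG$ be special. By Lemma \ref{special}(iii) and Step 1, there are $J'\le J$, elements $h_i\in\hG$ and signs such that $\Psi$ is nonzero on the characteristic polynomial of
\[ (h_1\tau^{\pm1}h_1^{-1})\cdots(h_{J'}\tau^{\pm1}h_{J'}^{-1})\,g. \]
As a function of any one $h_i$, this value has the form \eqref{functions}. We can therefore move the $h_i$ into $\hat\pi(\mathcal H)$ one at a time, keeping it nonzero. By Lemma \ref{special}(i), the resulting element is not special.

Hence the products of at most $J$ words $w\rho^{\pm1}w^{-1}$ with $w\in\mathcal H$, including the empty product, witness reachability. They lie in $R$. Their number is at most $(2D_0+1)^J$, which is small. By \eqref{esmall}, their lengths are at most $q^{\eps n}k^{o(1)}\le k^{3\eps}$, since $n\le2r+1$.
\end{proof}

\subsection{Completing the gate}
Let $\omega(G)$ be the set of element orders of $G$. Unipotent elements have order at most $pn$. The maximal tori of the corresponding groups $\GL$, $\mathrm{GU}$, $\mathrm{Sp}$ and $\mathrm{SO}$ are products of cyclic groups of orders $q^d\pm1$ with $\sum d\le r+1$. So each element order divides a number
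\[ p^a\prod_{d\in I}(q^d-1)\prod_{d\in I'}(q^d+1), \]
where $p^a$ is the largest power of $p$ not exceeding $pn$, and $I,I'$ are sets of positive integers of total sum at most $r+1$. There are $\exp(O(\sqrt n))$ such numbers. Each is at most $3pnq^{r+1}$, because $\prod_{d\ge1}(1+2^{-d})<3$. By the divisor bound,
\begin{equation}\label{orders}
\max\omega(G)\le k^{1+o(1)},\qquad|\omega(G)|\le k^{o(1)}.
\end{equation}

For each $a\in\omega(G)$ choose $g_a$ of order $a$, taking $g_N=g_0$. Our first list consists of the words $\bar g_a^{\,b}$ with $a,b\in\omega(G)$ and $a\nmid b$. None lies in $R$. Suppose that a bad $\pi$ kills none of them. Then $a$ divides the order of $\pi(\bar g_a)$ for every $a$. So $\pi(\bar g_0)$ is special and $\omega(\pi(F))=\omega(G)$. By \cite[Theorem 1]{GV}, a finite group with the same set of element orders as a simple classical group $G$ of sufficiently large dimension is almost simple with socle isomorphic to $G$. Thus $\pi$ is surjective, and Lemma \ref{escape} applies.

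Apply Lemma \ref{sample} to all these $\pi$, with $g=g_0$ and $E_\pi$ the nonspecial elements. Our second list consists of the words $v^b$, with $v$ supplied by that lemma, $b\in\omega(G)$ and $N\nmid b$. Again none lies in $R$. Every bad $\pi$ kills a word in one of the two lists. By \eqref{orders}, the lists contain $k^{O(\eps)}$ words of length $k^{1+O(\eps)}$. Lemma \ref{comm} combines them into a gate of length $k^{1+O(\eps)}$. This completes the proof of Proposition \ref{gate}.

\section{Interpolation}

A \emph{word with constants} is an element of $G*F_2$, with each constant counted as one letter. It defines a map $G^2\to G$. We first record a crude bound of the kind proved in \cite{HN}.

\begin{lemma}\label{crude}
For $B\subseteq G^2$, every function $B\to G$ is given by a word with constants of length $O(|B|^3\log|G|)$.
\end{lemma}
\begin{proof}
We may assume $|B|>1$. Fix $b\in B$. For each $(c,d)\in B\setminus\{b\}$, the words $xc^{-1}$ and $yd^{-1}$ are trivial at $(c,d)$, and one of them is nontrivial at $b$. Lemma \ref{comm}, applied to evaluation at $b$, gives a word with constants of length $O(|B|^2)$ that is nontrivial at $b$ and trivial on the rest of $B$. Use (T2) to adjust its value at $b$, and multiply over all $b$.
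\end{proof}

On structured sets, a version of Horner's rule gives linear length. Call a surjection $\xi$ from a set $Y\subseteq G^2$ to a set $\Lambda$ \emph{$L$-selectable} if there is $z\in G\setminus\{1\}$ with the following property: for every $X\subseteq\Lambda$, some word with constants of length at most $L$ equals $z$ on $\xi^{-1}(X)$ and $1$ on the rest of $Y$.

\begin{lemma}\label{horner}
Let $T\le G$ normalize subgroups $P_0\trianglelefteq P\le G$. Suppose that $P/P_0$ is the additive group of a finite field $K$, on which $T$ acts through a character $\lambda:T\to K^\times$. Suppose also that some $v\in G$ centralizes $P_0$ but not $P$.

Let $\xi:Y\to\Lambda$ be a surjection onto a finite abelian group. Let $\omega_i$ be words with constants of length at most $L$, where $L\ge1$, that take values in $T$ on $Y$. Suppose that $\lambda\circ\omega_i=\chi_i\circ\xi$ on $Y$, for characters $\chi_i:\Lambda\to K^\times$ with trivial common kernel. Then $\xi$ is $O(L|\Lambda|)$-selectable.
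\end{lemma}
\begin{proof}
The $\chi_i$ embed $\Lambda$ in a power of $K^\times$. So they generate $\operatorname{Hom}(\Lambda,K^\times)$, which has order $|\Lambda|$ and is a basis for the functions $\Lambda\to K$. Traversing a spanning tree of its Cayley graph gives a walk $\mu_0=1,\mu_1,\dots,\mu_M$ through all characters, with $M\le2|\Lambda|$ and $\mu_a=\chi_{i_a}^{\pm1}\mu_{a-1}$. Using the same signs, put $h_0=1$ and $h_a=\omega_{i_a}^{\pm1}h_{a-1}$.

Any function $f:\Lambda\to K$ can be written as $\sum_a(\gamma_aP_0)\mu_a$ with $\gamma_a\in P$. The word
\[ W_f=\prod_{a=0}^M\gamma_a^{h_a}=\gamma_0(h_0h_1^{-1})\gamma_1(h_1h_2^{-1})\cdots\gamma_Mh_M \]
has length at most $M+1+2ML$, because $h_{a-1}h_a^{-1}=\omega_{i_a}^{\mp1}$. On $Y$ it takes values in $P$ and equals $f\circ\xi$ modulo $P_0$.

Fix $\gamma\in P$ with $z=[\gamma,v]\ne1$. Given $X$, let $f$ be $\gamma P_0$ on $X$ and zero elsewhere. Since $v$ centralizes $P_0$, the word $[W_f,v]$ is as required.
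\end{proof}

We now remove the constants. A \emph{frame} consists of words $\theta=(\theta_1,\dots,\theta_j)$ in $F_2$ and a generating $j$-tuple $s$ of $G$, such that $j$, the lengths $|\theta_i|$ and the Cayley diameter $\delta$ of $s$ are small. Its \emph{fibre} is
\[ Y=\{(a,b)\in G^2:\theta(a,b)=s\}. \]
On $Y$, a constant $g$ agrees with the ordinary word $\bar g(\theta)$, which has small length. From now on $\tG$ is $G$ or its universal cover, so that $\Aut\tG=\Aut G$.

\begin{lemma}\label{assemble}
Let $Y$ be the fibre of a frame, and let $\xi:Y\to\Lambda$ be $L$-selectable. Let $A\subseteq\tG$ be admissible with at most $|\Lambda|$ nontrivial automorphism orbits. Then $A=w(\tG)$ for some $w\in F_2$ of length $\tO(L+\beta)$ that is trivial on every pair whose image in $G^2$ lies outside $(\Aut G)Y$.

If $v$ is not a law of $G$, we may also require $w\in\langle v(F_2)\rangle$, with length $\tO(L+\beta+|v|)$.
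\end{lemma}
\begin{proof}
Let $u$ be a gate for $s$ from Proposition \ref{gate}. For the last assertion, use Lemma \ref{comm} to combine it with a word $v(\bar g_1,\bar g_2,\dots)\notin R$. This gives a gate in the verbal subgroup. That will suffice, as $w$ will lie in the normal closure of $u(\theta)$.

The word $u(\theta)$ equals $u(s)\ne1$ on $Y$ and is trivial outside $(\Aut G)Y$. For $X\subseteq\Lambda$, let $V_X\in F_2$ be the selecting word with each constant $g$ replaced by $\bar g(\theta)$. Fix $h\in G$ with $[z,u(s)^h]\ne1$, and put
\[ I_X=[V_X,\,u(\theta)^{\bar h(\theta)}]. \]
A commutator in $\tG$ depends only on the images of its entries in $G$. So on $\tG^2$ the word $I_X$ takes a fixed noncentral value $z'$, independent of $X$, above $\xi^{-1}(X)$. It is trivial above the rest of $Y$ and above the complement of $(\Aut G)Y$.

Next we use the Erd\H os--R\'enyi doubling argument. For $B\subseteq\tG$, the density of the complement of $B\cup Bg$, averaged over $g$, is the square of the density of the complement of $B$. Starting from $B=\{1\}$, we obtain a sequence of $O(\log|\tG|)$ elements whose ordered subproducts cover $\tG$. Expand each by (T2). This gives a sequence $z_1,\dots,z_M$ of conjugates of $(z')^{\pm1}$, with $M$ small, whose ordered subproducts cover $\tG$. Write $z_i=((z')^{\pm1})^{h_i}$ with $h_i\in G$.

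Choose $f:\Lambda\to A$ whose image meets every nontrivial orbit in $A$. Write each $f(a)$ as a subproduct of the $z_i$, and let $X_i$ be the set of $a\in\Lambda$ for which $z_i$ is used. With the corresponding signs, put
\[ w=\prod_{i=1}^M\big(I_{X_i}^{\pm1}\big)^{\bar h_i(\theta)}. \]
This word equals $f\circ\xi$ above $Y$ and is trivial above the complement of $(\Aut G)Y$. Word maps commute with automorphisms and take the value $1$, so $w(\tG)=A$. The length is as stated.
\end{proof}

\section{Constructing frames}

\begin{proposition}\label{frames}
Let $1\le m\le|Z(\tG)|k$.
\begin{enumerate}
\item[(i)] In {\rm(A)} and {\rm(C)} there is a frame whose fibre has an $\tO(m)$-selectable map onto a set of size at least $m$.
\item[(ii)] In {\rm(B)} there is $c>0$ such that, for any fixed $J$ and all large $q$, there are $J$ frames with fibres $Y_i$ as follows. The sets $(\Aut G)Y_i$ are pairwise disjoint, and each $Y_i$ has an $O(k)$-selectable map onto a set of size at least $ck$.
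\end{enumerate}
\end{proposition}

\subsection{Proof of (i)}
\emph{A generating pair.}
In (C), write $V=W_0\perp P_1\perp\dots\perp P_h$, with $h$ odd, $10\le\dim W_0\le13$, and the $P_i$ hyperbolic planes (two-dimensional subspaces in the linear case). We construct elements in $\hG$ and use the same letters for their images in $G$. In (A), partition the points into a set $W_0$ of size $10$ or $11$ and singletons $P_1,\dots,P_h$ with $h$ odd, and read $\Omega$ as the alternating group and $\perp$ as disjoint union.

Put $L_i=\Omega(W_0\perp P_i)$, a group of small order. Let $\sigma$ be an element of order $h$ that permutes the $P_i$ cyclically and fixes $W_0$ pointwise. It lies in our group because it is an even permutation of the $P_i$ and $A_h$ is perfect. Let $g\in\Omega(W_0)$ be an involution. By (T1), $L_1=\langle g,t\rangle$ for some $t$.

Put $e=13$ in (A). In (C), let $e$ be a prime modulo which $q$ has order $100$. In both cases $e\nmid|L_1|$, so $L_1=\langle g,t^e\rangle$. Set
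\[ s_1=t^e,\qquad s_2=\sigma g. \]
Then $g=s_2^h$ and $\sigma=s_2^{h+1}$. So all elements of all the $L_i$ have small length in $s_1,s_2$.

Every element of $G$ is a product of $O(n^2)$ elements of the $L_i$. In (A) this follows by using $3$-cycles with two points in $W_0$. In the linear case it follows by Gaussian elimination, since each elementary matrix lies in some $L_i$ or is a commutator of two that do.

In the remaining cases, $W_0$ contains an isometric copy of each subspace of $V$ of dimension at most $2$. By Witt's lemma, any isometry between two such subspaces of $W_0\perp P_i$ extends to an isometry of $W_0\perp P_i$. The extension can be chosen in $L_i$, by correcting it on the complement of a nondegenerate subspace of dimension at most $4$ containing the source. Now take $a\in\hG$ and consider the images under $a$ of a basis of $P_h$. Successive elements of $L_1,\dots,L_h$ clear their components in $P_1,\dots,P_h$. One more element of $L_h$ returns them to the original basis. This reduces $a$ to an element of $\Omega(W_0\perp P_1\perp\dots\perp P_{h-1})$ using $h+1$ factors, and induction proves the claim.

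Thus $(s_1,s_2)$ generates $G$ with small diameter.

\smallskip
\emph{The parameter.}
From $P_2,\dots,P_h$ form $M$ disjoint blocks $U_i$, as many as possible, each consisting of $13$ points in (A) or $100$ planes in (C). The groups $K_i=\Omega(U_i)$ embed in $G$ and commute with each other and with $t$. Put
\[ \mathcal C_i=\{c\in K_i:c^e=1\},\qquad b=\lfloor\log_2|\mathcal C_i|\rfloor. \]
In (A) we have $M\ge n/14$ and $b\ge1$. In (C), $K_i$ contains $\SL_{100}(q)$. This contains a $\GL_{100}(q)$-class of elements of order $e$, of size $|\GL_{100}(q)|/(q^{100}-1)$. So $b\ge1000\log_2q$, while $M\ge n/300$. In both regimes (T4) gives $2^{Mb}\ge|Z(\tG)|k\ge m$.

The group $B_i=C_G(C_G(K_i))$ contains $K_i$ and has small order. In (A) it fixes every point outside $U_i$. In (C), a lift of any of its elements centralizes the perfect group $\Omega(U_i^\perp)$ modulo scalars, and hence centralizes it. The lift therefore preserves $U_i$ and is scalar on $U_i^\perp$, so $|B_i|\le q^{O(1)}$.

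Choose generators $u_i,u_i'$ of $K_i$, and at most $\log_2|G|$ generators $d$ of $C_G(K_i)$. Our frame has $\theta_1=x^e$ and $\theta_2=y$, followed by all the words
\[ [u_i^x,d],\qquad[(u_i')^x,d], \]
in which each constant is replaced by a shortest word for it in $s_1,s_2$, evaluated at $\theta_1,\theta_2$. Its tuple is $s=(s_1,s_2,1,\dots,1)$. On the fibre $Y$ we then have
\[ (u_i^x,(u_i')^x)\in B_i^2. \]
Moreover, $Y$ contains every pair $(tc_1\cdots c_M,\,s_2)$ with $c_i\in\mathcal C_i$. At such a pair, $(u_i^x,(u_i')^x)=(u_i^{c_i},(u_i')^{c_i})$. This value determines $c_i$, since $e\nmid|Z(K_i)|$.

The group $G$ contains $A_5$, so it contains an involution $\tau$ inverting a subgroup $P$ of order $3$. For each $i$, choose a function $B_i^2\to\langle\tau\rangle^b$ that is surjective on the values coming from $\mathcal C_i$. By Lemma \ref{crude}, its coordinates, evaluated at $(u_i^x,(u_i')^x)$, are given on $Y$ by words with constants of small length. Together these $Mb$ words map $Y$ onto $\langle\tau\rangle^{Mb}$.

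Keep $\lceil\log_2m\rceil$ of them. They define a surjection $\xi$ onto an elementary abelian $2$-group $\Lambda$ with $m\le|\Lambda|\le2m$. Lemma \ref{horner}, with $T=\langle\tau\rangle$, $P_0=1$, $K=\F_3$ and $v=\tau$, shows that $\xi$ is $\tO(m)$-selectable. \qed

\subsection{Proof of (ii)}
Write $G=O^{p'}(\mathbf G^\varphi)$, with $\mathbf G$ simple and adjoint and $\varphi$ a Steinberg endomorphism. Let $\mathbf T$ be a $\varphi$-stable maximal torus in a $\varphi$-stable Borel subgroup, with character lattice $X$ and Weyl group $W$. Put $T=\mathbf T\cap G$. Then $|T|\asymp q^r\asymp k$.

\smallskip
\emph{The frames.}
A character of $\mathbf T$ is trivial on $\mathbf T^\varphi$ exactly when it lies in $(\varphi-1)X$. Since $\varphi$ acts on $X$ as $q$ times an isometry, the order on $T$ of any fixed nonzero character tends to infinity. Apply this to the nonzero characters $w\gamma-\gamma$, with $w\in W$ and $\gamma$ a root. It follows that all but $o(|T|)$ elements $a\in T$ have trivial stabilizer in $W$. Such elements have centralizer $\mathbf T$ in $\mathbf G$, so $C_G(a)=T$. They represent at least $(1-o(1))|T|/|W|$ classes of $G$, each of size $|G|/|T|$.

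By Liebeck and Shalev \cite{LS96}, a random element and a random involution generate $G$ with probability tending to $1$. So for all but $o(|T|)$ of these classes there is an involution $b$ with $\langle a,b\rangle=G$. Then $\langle a,a^b\rangle$ is a nontrivial normal subgroup, and so equals $G$. Since $|T|/|\Out G|\to\infty$, we can choose $J$ such elements $a$ in distinct $\Aut G$-orbits.

For each of them take $\theta=(x,x^y)$ and $s=(a,a^b)$. By (T3) this is a frame. Its fibre is
\[ Y=\{(a,cb):c\in T\}. \]
The first coordinates show that the $J$ sets $(\Aut G)Y$ are disjoint.

\smallskip
\emph{A root subgroup.}
Let $\gamma\mapsto\gamma'$ be the permutation of the roots induced by $\varphi$; it commutes with $W^\varphi$. We choose a root $\alpha$ and $T$-invariant subgroups $P_0\trianglelefteq P$ of $G$ with two properties:
\begin{itemize}
\item $P/P_0$ is the additive group of a field on which $T$ acts through $\alpha^{\pm1}$;
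\item the orbit of $\alpha$ under $W^\varphi$ and $\gamma\mapsto\gamma'$ spans $X\otimes\mathbb Q$.
\end{itemize}
The root subgroups used below are described in \cite[Chapter 13]{Car}. We take $P_0=1$ except in the last case.

\begin{enumerate}
\item For untwisted $G$, take any root and its root subgroup. The orbit spans because $W$ is irreducible.
\item For ${}^2A_{2l-1}$ $(l\ge2)$, ${}^2D_l$, ${}^3D_4$ and ${}^2E_6$, take an end node $\alpha\ne\alpha'$ of the Dynkin diagram and its twisted root subgroup. For each orbit $I$ of simple roots, the product $w_I$ of the reflections in $I$ lies in $W^\varphi$. If a simple root $\gamma$ is adjacent to just one $\eta\in I$, then $w_I\gamma=\gamma+\eta$. Moving along the diagram from $\alpha$, we obtain all simple roots in the span.
\item For ${}^2F_4$, take the end node $\alpha_1$ and its twisted root subgroup. The orbit contains $\alpha_1$, $\alpha_4$ and their images $\alpha_1+2\alpha_2+2\alpha_3$ and $\alpha_2+2\alpha_3+\alpha_4$ under the longest element of the middle $B_2$. These four roots are independent.
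\item For ${}^2B_2$ and ${}^2G_2$, let $P$ be the centre of the standard Sylow $p$-subgroup. It is a copy of $\F_{q^2}$ on which $T$ acts through a root $\alpha$. The roots $\alpha,\alpha'$ have different lengths, so they are independent.
\item For ${}^2A_{2l}$, take $\alpha=e_l-e_{l+1}$. Let $P$ be its nonabelian twisted root subgroup of order $q^3$ and $P_0=Z(P)$, so that $P/P_0\cong\F_{q^2}$. The orbit contains every $e_i-e_{l+1}$ with $i\ne l+1$, and these span.
\end{enumerate}
In every case some element of $G$ centralizes $P_0$ but not $P$. In the last case take an element of $P\setminus P_0$, and otherwise use $Z(G)=1$.

Let $T_0\le T$ be the common kernel of the roots $w\alpha$ with $w\in W^\varphi$. The roots $\gamma$ and $\gamma'$ have the same kernel on $\mathbf T^\varphi$. So $T_0$ is killed by a spanning set of roots, and its order is bounded. Put $\Lambda=T/T_0$ and $\xi(a,cb)=cT_0$. Then $|\Lambda|\asymp k$.

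For $w\in W^\varphi$ choose a representative $n_w\in G$ and put $\omega_w=(yb^{-1})^{n_w}$. These words with constants have bounded length and take the value $c^{n_w}$ at $(a,cb)$. They satisfy the hypotheses of Lemma \ref{horner}, so $\xi$ is $O(k)$-selectable. \qed

\section{Proof of the upper bounds}

Let $A\subseteq\tG$ be admissible with $m$ nontrivial automorphism orbits, so $m\le|Z(\tG)|k$. If $m=0$ the empty word suffices, so assume $m\ge1$.

In (A) and (C), Proposition \ref{frames}(i) and Lemma \ref{assemble} give a word with image $A$ and length $\tO(m+\beta)$.

In (B), $|Z(\tG)|$ is bounded. Write $A$ as a union of a bounded number $J$ of admissible sets, each with at most $ck$ nontrivial orbits. Realize these sets by words $w_1,\dots,w_J$, using Lemma \ref{assemble} and the $J$ frames of Proposition \ref{frames}(ii). At each pair at most one $w_i$ is nontrivial. So $w_1\cdots w_J$ has image $A$, and its length is $\tO(k)$.

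In all three regimes the length is at most $k^{1+o(1)}$, uniformly in $A$. If the word is required to lie in $\langle v(F_2)\rangle$, the bound becomes $k^{o(1)}(k+|v|)$, uniformly in $v$. Every sequence with $|G|\to\infty$ has a subsequence in one of the regimes, so Theorem \ref{refined}(c) follows, as does Theorem \ref{main}(a) for sufficiently large $G$. The bounds $\tO(m+\beta)$ in (A) and $\tO(k)$ in (B) give Theorem \ref{refined}(a) and (b) for sufficiently large $G$. In each of these last three statements, the finitely many remaining groups are covered by Lubotzky's theorem after enlarging the constant. \qed

\begin{thebibliography}{99}
\bibitem{BPS} L. Babai, P. P. P\'alfy, J. Saxl, \emph{On the number of $p$-regular elements in finite simple groups}, LMS J. Comput. Math. 12 (2009).
\bibitem{BS} L. Babai, \'A. Seress, \emph{On the diameter of permutation groups}, European J. Combin. 13 (1992).
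\bibitem{BT} H. Bradford, A. Thom, \emph{Short laws for finite groups of Lie type}, arXiv:1811.05401.
\bibitem{BGT} E. Breuillard, B. Green, T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011).
\bibitem{Car} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.
\bibitem{CH} W. Cocke, M.-C. Ho, \emph{Word maps in finite simple groups}, arXiv:1901.00836.
\bibitem{Dona} D. Dona, \emph{The diameter of products of finite simple groups}, arXiv:1902.06932.
\bibitem{EMST} S. Eberhard, E. Maini, L. Sabatini, G. Tracey, \emph{Diameter bounds for arbitrary finite groups and applications}, arXiv:2604.15303.
\bibitem{EMO} A. Eskin, S. Mozes, H. Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. 160 (2005).
\bibitem{FG} J. Fulman, R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. 364 (2012).
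\bibitem{GV} M. A. Grechkoseeva, A. V. Vasil'ev, \emph{On the structure of finite groups isospectral to finite simple groups}, J. Group Theory 18 (2015); arXiv:1409.8086.
\bibitem{GK} R. M. Guralnick, W. M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000), 743--792.
\bibitem{HMPQ} Z. Halasi, A. Mar\'oti, L. Pyber, Y. Qiao, \emph{An improved diameter bound for finite simple groups of Lie type}, arXiv:1812.04566.
\bibitem{HS} H. A. Helfgott, \'A. Seress, \emph{On the diameter of permutation groups}, Ann. of Math. 179 (2014).
\bibitem{HN} G. Horv\'ath, C. L. Nehaniv, \emph{Length of polynomials over finite groups}, J. Comput. System Sci. 81 (2015), 1614--1622.
\bibitem{KN} M. Kassabov, N. Nikolov, \emph{Words with few values in finite simple groups}, Q. J. Math. 64 (2013).
\bibitem{KL} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
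\bibitem{KT} G. Kozma, A. Thom, \emph{Divisibility and laws in finite simple groups}, Math. Ann. 364 (2016).
\bibitem{LP} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem{Levy} M. Levy, \emph{Images of word maps in almost simple groups and quasisimple groups}, arXiv:1301.7188.
\bibitem{LS96} M. W. Liebeck, A. Shalev, \emph{Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky}, J. Algebra 184 (1996).
\bibitem{LS01} M. W. Liebeck, A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. 154 (2001).
\bibitem{Lub} A. Lubotzky, \emph{Images of word maps in finite simple groups}, Glasg. Math. J. 56 (2014), 465--469; arXiv:1211.6575.
\bibitem{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra 258 (2002).
\bibitem{PS} L. Pyber, E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. 29 (2016).
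\end{thebibliography}
\end{document}
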